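\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\G{\Gamma}
\def\p{\partial}
\def\wt{\widetilde}

\begin{document}

\title[Jacobians with a large fixed part]{Jacobians with a large fixed part: infinitely many types of Xiao fibrations of genus ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct non-isotrivial families of curves of genus $10$ whose Jacobians have a fixed part of dimension $6$, and whose monodromy groups fall into infinitely many commensurability classes. Thus the counterexamples to Xiao's inequality $q\le (g+1)/2$ do not form finitely many families, even in a single genus and up to base change. The fibres are plane sextics with an involution, and the families are cut out by Shimura curves in a three-dimensional ball quotient.
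\end{abstract}

\maketitle

\section{Introduction}

The Riemann--Schottky problem asks which principally polarized abelian varieties are Jacobians. Shiota \cite{shiota} answered it in terms of the KP equation, and Krichever \cite{kr-tri} in terms of one trisecant of the Kummer variety. In \cite{kr-inv} Krichever turned to Jacobians with a distinguished abelian subvariety, and recognized the Jacobians of ramified double covers by the position of a shifted subvariety relative to the theta divisor.

This leads to the question of how strongly an abelian subvariety of a Jacobian constrains the curve. In particular, how large can the subvariety be if it stays fixed while the curve moves?

Let $\pi:S\to B$ be a fibration of a smooth complex projective surface, with connected fibres of genus $g\ge2$. The dimension of the fixed part of the Jacobians of the fibres is the relative irregularity $q_\pi=q(S)-g(B)$. Assume that $\pi$ is not isotrivial. Xiao proved that $q_\pi\le(5g+1)/6$ \cite{xiao1}. He proved
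\begin{equation}\label{xiao}
q_\pi\le \frac{g+1}2
\end{equation}
when $B$ is rational \cite{xiao2}, and conjectured \eqref{xiao} for every $B$.

Pirola \cite{pirola} found a counterexample with $g=4$, $q_\pi=3$. Albano and Pirola \cite{ap} gave three more families. Following them, we call a non-isotrivial fibration that violates \eqref{xiao} a {\it Xiao fibration}. All four families come from positive-dimensional fibres of Prym maps, and the search among Galois covers made by Grosselli and Spelta \cite{gs} returned the same four. They satisfy $q_\pi=g/2+1$. The corrected conjecture is that $q_\pi\le g/2+1$ always holds. It was proved in \cite{bgn} for fibres of maximal Clifford index.

The fibres of a given Prym map have only finitely many topological types. The goal of this paper is to show that Xiao fibrations have no such finiteness property, already in one genus.

\medskip
Let $M\subset\C^3$ be the set of $a=(a_1,a_2,a_3)$ for which
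$$f_a(x)=(x^3-1)(x-a_1)(x-a_2)(x-a_3)$$
has simple roots. For $a\in M$ the equation
\begin{equation}\label{curve}
C_a:\quad y^6=f_a(x)
\end{equation}
defines a smooth projective plane curve of genus $10$. Put $K=\Q(\sqrt{-3})$, and let $E$ be an elliptic curve with complex multiplication by $K$. For a positive rational number $m$ let
\begin{equation}\label{quat}
D_m=\left\{\begin{pmatrix}\alpha& m\bar\beta\\ \beta&\bar\alpha\end{pmatrix}:\ \alpha,\beta\in K\right\}.
\end{equation}
This is the indefinite quaternion algebra $(-3,m)$ over $\Q$.

The {\it monodromy group} of a fibration is the group acting on the first rational cohomology of a smooth fibre. The {\it connected monodromy group} is the identity component of its Zariski closure.

\begin{thm}\label{main1}
Let $m$ be a positive rational number, and let $U\subset M$ be a non-empty open set in the classical topology. There is an irreducible algebraic curve $Z\subset M$ meeting $U$ such that the family \eqref{curve} over $Z$ gives, after a finite base change and compactification, a non-isotrivial fibration $\pi$ with the following properties.

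$(A)$ The relative irregularity is $q_\pi=6$. In particular, $\pi$ is a Xiao fibration.

$(B)$ For $a\in Z$ the Jacobian $J(C_a)$ is isogenous to
$$E^6\times A_a\times J\big(y^2=f_a(x)\big),$$
where $A_a$ is an abelian surface.

$(C)$ The connected monodromy group acts on $H^1(A_a,\Q)$ as the algebraic group of elements of norm one in $D_m$.
\end{thm}

Thus for each $m$ the curves $Z$ are dense in the threefold $M$.

\begin{rem}
The curve $C_a$ has the involution $y\mapsto -y$, with quotient $w^3=f_a(x)$ of genus $4$. Four dimensions of the fixed part lie in the Prym variety, and two come from the Jacobian of the quotient. Both the Prym variety and the Jacobian of the quotient vary along $Z$.
\end{rem}

Call two fibrations {\it commensurable} if, after finite base changes, some $\Q$-linear isomorphism between the first cohomology groups of their fibres carries one monodromy group onto the other. This is a coarse equivalence relation. Fibrations that become topologically equivalent after base changes are commensurable.

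\begin{thm}\label{main2}
The non-isotrivial fibrations with $g=10$ and $q_\pi=6$ fall into infinitely many commensurability classes. In particular, they have infinitely many topological types up to base change.
\end{thm}

The ingredients of the proof are known, and what is new is the way they are combined. Flat unitary summands in families of cyclic covers were used by Catanese and Dettweiler \cite{cd} and by Lu \cite{lu}. The ball attached to the curves $w^3=f_a(x)$ occurs in the work of Deligne and Mostow \cite{dm} and in Moonen's list of special families \cite{moonen}. The density argument is of the kind used by Colombo and Pirola \cite{cp}.

The construction rests on a count. The whole family \eqref{curve} has a fixed part of dimension four. Its Jacobians also have a factor of signature $(1,3)$, and splitting a further constant elliptic curve off this factor costs only one parameter. Of the three parameters, two can be spent in this way.

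We do not decide the corrected conjecture. The fibrations constructed here attain the bound $g/2+1$ and do not exceed it. They show that its equality cases cannot be described by a finite list of families in each genus.

\section{Preliminaries}

\subsection*{Monodromy and Hodge loci}
We use three standard results. Let $\pi$ be a fibration, $C$ a smooth fibre and $\G$ the monodromy group.

\smallskip
$1^0$. The invariant subspace $H^1(C,\Q)^\G$ has dimension $2q_\pi$. It is a Hodge substructure, and its Hodge decomposition is constant along the base \cite[4.1.1, 4.1.2]{deligne}.

$2^0$. The connected monodromy group is semisimple \cite[4.2.9]{deligne}.

$3^0$. Consider a polarized integral variation of Hodge structure on a smooth quasi-projective variety, and a rational Hodge class at one point. The germ of the locus where this class remains a Hodge class is algebraic. That is, each of its irreducible components is a branch of an algebraic subvariety \cite[Corollary 1.2]{cdk}.

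\subsection*{The cohomology of the sextics}
Let $\zeta=e^{\pi i/3}$, and let $s$ be the operator induced on $H^1(C_a,\Q)$ by $(x,y)\mapsto(x,\zeta y)$. Denote by $H_j\subset H^1(C_a,\C)$ its eigenspace with eigenvalue $\zeta^{-j}$. Then $\overline{H_j}=H_{6-j}$.

The differentials $x^iy^k\,dx/y^5$ with $i+k\le3$ form a basis of the holomorphic differentials on $C_a$. Hence $H_0=0$, and for $1\le j\le 5$
\begin{equation}\label{forms}
H_j^{1,0}=\left\{\frac{P(x)\,dx}{y^j}:\ \deg P\le j-2\right\}.
\end{equation}
Therefore
\begin{equation}\label{hodge}
\dim H_j^{1,0}=j-1,\qquad \dim H_j^{0,1}=5-j.
\end{equation}
The factorization of $s^6-1$ over $\Q$ gives a decomposition of variations of rational Hodge structure on $M$,
\begin{equation}\label{dec}
H^1(C_a,\Q)=N\oplus L\oplus R,
\end{equation}
where
$$N\otimes\C=H_1\oplus H_5,\qquad L\otimes\C=H_2\oplus H_4,\qquad R\otimes\C=H_3.$$
Here $L$ is the cohomology of the quotient curve $w^3=f_a(x)$, and $R$ is that of $y^2=f_a(x)$. The operator $s$ makes $N$ and $L$ into $K$-vector spaces of dimension four.

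We write $Q$ for the intersection form. It pairs $H_j$ perfectly with $H_{6-j}$, and the decomposition \eqref{dec} is orthogonal for it.

\begin{lm}\label{pure}
Pull the family \eqref{curve} back to a connected base. Let $W$ be an $s$-invariant subvariation of $N$ or of $L$, of dimension $r$ over $K$. Suppose that $W^{1,0}$ is one of the two eigenspaces of $s$ on $W\otimes\C$. Then the monodromy of $W$ is finite, and each fibre of $W$ is isomorphic to $H^1(E,\Q)^r$ as a Hodge structure.
\end{lm}

\begin{proof}
The eigenspaces of $s$ are flat. So the monodromy preserves the Hodge decomposition of $W$, and with it the positive definite Hodge metric. It also preserves the lattice of integral classes in $W$. Hence it is finite.

Every $K$-line in $W$ is a Hodge substructure of rank two on which $K$ acts. Such a Hodge structure is isomorphic to $H^1(E,\Q)$.
\end{proof}

\subsection*{A variational formula}
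To a tangent vector $\xi=\sum_k\xi_k\,\p/\p a_k$ at $a\in M$ attach the linear functional
$$\ell_\xi(P)=\sum_{k=1}^3\xi_k\,\frac{P(a_k)}{f_a'(a_k)}$$
on polynomials of degree at most two. The $a_k$ are distinct, so $\xi\mapsto\ell_\xi$ is an isomorphism of $T_aM$ onto the space of all such functionals.

Let $\nabla$ be the Gauss--Manin connection. The next lemma is a case of Rauch's variational formula.

\begin{lm}\label{rauch}
Let $j\in\{2,3\}$. If $\omega=P\,dx/y^j$ and $\omega'=P'dx/y^{6-j}$ are local sections of $H_j^{1,0}$ and $H_{6-j}^{1,0}$, then
\begin{equation}\label{var}
Q(\nabla_\xi\,\omega,\omega')=c\,\ell_\xi(PP'),
\end{equation}
where $c$ is a non-zero constant.
\end{lm}

\begin{proof}
By \eqref{forms} the product $PP'$ has degree at most two. The form $Q$ vanishes on pairs of holomorphic differentials, so the left side of \eqref{var} is linear in $\omega$ over the functions of $a$. We may therefore take $P$ independent of $a$.

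Represent homology classes by cycles whose projections to the $x$-line are fixed and avoid the branch points. Differentiation under the integral sign shows that $\nabla_{\p/\p a_k}\omega$ is the class of
$$\eta=\frac j6\,\frac{\omega}{x-a_k}.$$
The only pole of $\eta$ is the point over $x=a_k$, so $\eta$ is of the second kind.

Near that point write $x-a_k=z^6$ and $y=z(u+O(z^6))$, where $u^6=f'_a(a_k)$. Then
$$\eta=\big(jP(a_k)u^{-j}+O(z^6)\big)z^{-j-1}dz,$$
$$\int_0^z\omega'=\Big(\frac 6jP'(a_k)u^{j-6}+O(z^6)\Big)z^{j}.$$
The residue of the product is $6P(a_k)P'(a_k)/f'_a(a_k)$. By the Riemann bilinear relation, $Q(\eta,\omega')$ equals $2\pi i$ times this residue, up to a universal sign.
\end{proof}

\subsection*{The period map to the ball}
Trivialize the cohomology on the universal cover $\wt M$ of $M$. On $H_2$ consider the Hermitian form
$$h(u,v)=i\sqrt3\;Q(u,\bar v).$$
It is positive on the line $H_2^{1,0}$. It is negative definite on the orthogonal complement of this line, which is $H_2^{0,1}$. Thus its signature is $(1,3)$.

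Let $\mathbb B\subset\mathbb P(H_2)$ be the three-dimensional ball of positive lines, and define
$$\Phi:\wt M\to\mathbb B,\qquad \Phi(a)=H_2^{1,0}(C_a).$$

\begin{lm}\label{etale}
The map $\Phi$ is a local biholomorphism.
\end{lm}

\begin{proof}
Suppose $d\Phi(\xi)=0$. Then $\nabla_\xi(dx/y^2)$ is of type $(1,0)$, so it is $Q$-orthogonal to $H_4^{1,0}$. By \eqref{var} with $j=2$ and $P=1$, the functional $\ell_\xi$ vanishes. Hence $\xi=0$. Both $\wt M$ and $\mathbb B$ have dimension three.
\end{proof}

Call a tangent vector $\xi$ {\it non-degenerate} if the symmetric form $(P,P')\mapsto\ell_\xi(PP')$ on polynomials of degree at most one is non-degenerate. This means
$$\ell_\xi(1)\,\ell_\xi(x^2)\ne\ell_\xi(x)^2 .$$
The condition is open, and at each point of $M$ some vector satisfies it.

\section{Proof of Theorem \ref{main1}}

Put $L_K=H_2\cap H^1(C_a,K)$. This is a four-dimensional $K$-space with $L_K\otimes_K\C=H_2$, and $h$ takes values in $K$ on it. The map $u\mapsto u+\bar u$ is a $\Q$-linear isomorphism of $L_K$ onto $L$.

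For a $K$-subspace $F\subset L_K$ we write $F_\C\subset H_2$ for its complex span, $F_\Q\subset L$ for its image under this isomorphism, and $F^\perp\subset L_K$ for its $h$-orthogonal complement. Note that $F_\Q\otimes\C=F_\C\oplus\overline{F_\C}$.

We say that a $K$-plane $F$ is {\it of type $m$} if it has an orthogonal basis $v,w$ with
\begin{equation}\label{type}
h(v,v)=-1,\qquad h(w,w)=m .
\end{equation}
For such a plane $\Delta_F=\mathbb P(F_\C)\cap\mathbb B$ is a disc, and $F^\perp$ is negative definite.

\begin{lm}\label{dense}
Let $z\in\mathbb B$, and let $\tau$ be a complex tangent line at $z$. There are planes $F_n$ of type $m$ and points $z_n\in\Delta_{F_n}$ such that $z_n\to z$ and the tangent lines to $\Delta_{F_n}$ at $z_n$ tend to $\tau$.
\end{lm}

\begin{proof}
We first find one plane of type $m$. By Meyer's theorem a non-degenerate indefinite rational quadratic form in at least five variables is isotropic, and therefore represents every rational number \cite[Ch.~IV]{serre}.

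The function $h(u,u)$ on $L_K$ is such a form in eight variables. Choose $v$ with $h(v,v)=-1$. The complement $v^\perp$ has Hermitian signature $(1,2)$, so $h(u,u)$ is an indefinite form in six rational variables on it. Choose $w\in v^\perp$ with $h(w,w)=m$, and put $F=Kv+Kw$. Fix a point $z_0\in\Delta_F$.

The pair $(z,\tau)$ is the same as a positive line together with a complex plane in $H_2$ containing it. Every such plane has signature $(1,1)$. By choosing adapted orthonormal bases we get an element $\gamma$ of the unitary group $U(H_2,h)$ that carries $(z_0,T_{z_0}\Delta_F)$ to $(z,\tau)$.

The group $U(L_K,h)$ is dense in $U(H_2,h)$. Indeed, the skew-Hermitian operators defined over $K$ are dense among all skew-Hermitian operators. The Cayley transform $X\mapsto(1-X)(1+X)^{-1}$ preserves the property of being defined over $K$, and its image is the dense set of unitary operators without the eigenvalue $-1$.

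Choose $\gamma_n\in U(L_K,h)$ tending to $\gamma$, and take $F_n=\gamma_nF$, $z_n=\gamma_nz_0$.
\end{proof}

\begin{lm}\label{split}
Let $F$ be of type $m$ and $a\in\wt M$. Then $F_\Q$ is a Hodge substructure of $H^1(C_a,\Q)$ if and only if $\Phi(a)\in\Delta_F$. In that case $(F^\perp)_\C\subset H_2^{0,1}$.
\end{lm}

\begin{proof}
Since $s$ preserves the Hodge decomposition, $F_\Q$ is a Hodge substructure exactly when
\begin{equation}\label{sub}
F_\C=(F_\C\cap H_2^{1,0})\oplus(F_\C\cap H_2^{0,1}).
\end{equation}
The plane $F_\C$ is indefinite and $H_2^{0,1}$ is negative definite. So \eqref{sub} forces the line $H_2^{1,0}$ to lie in $F_\C$.

Conversely, suppose that this line lies in $F_\C$. Its orthogonal complement in $H_2$ is $H_2^{0,1}$. This gives both \eqref{sub} and the inclusion $(F^\perp)_\C\subset H_2^{0,1}$.
\end{proof}

We now construct $Z$. Choose a point of $\wt M$ over $U$ and a non-degenerate tangent vector at it. Apply Lemma \ref{dense} to their images under $\Phi$. By Lemma \ref{etale} and the openness of non-degeneracy, we obtain a plane $F$ of type $m$ and a point $a^0\in\wt M$ over $U$ such that $\Phi^{-1}(\Delta_F)$ is a smooth curve through $a^0$ with a non-degenerate tangent vector $\xi^0$ there.

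Let $e$ be the $Q$-orthogonal projector of $H^1(C_a,\Q)$ onto $F_\Q$. By Lemma \ref{split}, the locus where $e$ is a Hodge class in $\operatorname{End}H^1(C_a,\Q)$ is $\Phi^{-1}(\Delta_F)$. By $3^0$, its germ at $a^0$ projects to a branch of an irreducible algebraic curve $Z\subset M$. This curve meets $U$. Let $Z'$ be its normalization.

\begin{lm}\label{inv}
Over $Z'$ there is a decomposition of variations of Hodge structure
\begin{equation}\label{dec2}
H^1(C_a,\Q)=N\oplus(F^\perp)_\Q\oplus F_\Q\oplus R .
\end{equation}
The sum of the first two terms has finite monodromy, and its fibres are isomorphic to $H^1(E,\Q)^6$.
\end{lm}

\begin{proof}
Map the universal cover $\wt Z$ of $Z'$ to $\wt M$ so that its image contains the chosen germ at $a^0$. By analytic continuation $\Phi(\wt Z)\subset\Delta_F$. The restriction of $\Phi$ to $\wt Z$ is not constant, so the lines in $\Phi(\wt Z)$ span $F_\C$.

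The monodromy of $Z'$ permutes these lines, and hence preserves $F_\C$. It also preserves $L_K$ and $h$. Therefore it preserves $F=F_\C\cap L_K$ and $F^\perp$. Together with Lemma \ref{split} this proves \eqref{dec2}.

Lemma \ref{pure} applies to $N$ with $r=4$, because $N^{1,0}=H_5$ by \eqref{hodge}. It applies to $(F^\perp)_\Q$ with $r=2$, by the last assertion of Lemma \ref{split}.
\end{proof}

Pass to a finite connected unramified cover of $Z'$ on which the monodromy of $N\oplus(F^\perp)_\Q$ is trivial. Compactify the family over this cover and resolve singularities. We get a fibration $\pi:S\to B$ of genus $10$. Let $\G$ be its monodromy group.

The polarized Hodge structure $F_\Q$ has rank four, so it defines an abelian surface $A_a$ up to isogeny. Statement $(B)$ now follows from Lemma \ref{inv}.

\begin{lm}\label{nofix}
A subgroup of finite index in $\G$ has no non-zero invariant vectors in $F_\Q\oplus R$.
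\end{lm}

\begin{proof}
Pass to the corresponding unramified cover of the open base curve and apply $1^0$. The invariant vectors in each of the two summands form a Hodge substructure with constant Hodge decomposition.

Suppose that this substructure of $R$ is non-zero. Then it contains a non-zero flat section $\omega=P\,dx/y^3$ of type $(1,0)$. At $a^0$, formula \eqref{var} with $j=3$ gives $\ell_{\xi^0}(PP')=0$ for every $P'$ of degree at most one. This contradicts the non-degeneracy of $\xi^0$.

Suppose that the invariant substructure of $F_\Q$ is non-zero. It is stable under $s$ and under complex conjugation, so its complexification meets $F_\C$. Hence $F_\C$ contains a non-zero flat vector of constant Hodge type. This vector spans either the line $\Phi(a)$ or the orthogonal complement of $\Phi(a)$ in the plane $F_\C$. In both cases $\Phi$ is constant on $\wt Z$, which is false.
\end{proof}

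It follows that $H^1(C_a,\Q)^\G=N\oplus(F^\perp)_\Q$. This space has dimension $12$, so $q_\pi=6$ by $1^0$. An isotrivial fibration has finite monodromy, which Lemma \ref{nofix} excludes. This proves $(A)$.

Let $G$ be the connected monodromy group, and let $G_F$ be its image in $GL(F_\Q)$. The monodromy commutes with $s$ and preserves $h$. So $G_F$ is a connected $\Q$-subgroup of the unitary group $U(F,h)$. It is semisimple by $2^0$, and therefore lies in $SU(F,h)$. It is non-trivial by Lemma \ref{nofix}. A non-trivial connected semisimple group has dimension at least three, so
$$G_F=SU(F,h).$$
In the basis \eqref{type} the group $SU(F,h)$ consists of the matrices \eqref{quat} with $\alpha\bar\alpha-m\beta\bar\beta=1$. This proves $(C)$, and completes the proof of Theorem \ref{main1}.

\section{Proof of Theorem \ref{main2}}

Let $\pi$ be any fibration, with smooth fibre $C$, monodromy group $\G$ and connected monodromy group $G$. Define
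$$\mathcal A(\pi)\subset\operatorname{End}H^1(C,\Q)$$
to be the $\Q$-linear span of the group $\G\cap G(\Q)$. It is a finite-dimensional $\Q$-algebra.

\begin{lm}\label{alg}
Commensurable fibrations have isomorphic algebras $\mathcal A(\pi)$.
\end{lm}

\begin{proof}
The group $\G\cap G(\Q)$ is Zariski dense in $G$. So $\mathcal A(\pi)$ is the smallest rational linear subspace whose complexification contains $G(\C)$, and it depends only on $G$. A finite base change replaces $\G$ by a subgroup of finite index, and this does not change $G$. An isomorphism that carries one monodromy group onto another carries the corresponding algebras onto each other.
\end{proof}

For each $m$ choose a fibration $\pi_m$ as in Theorem \ref{main1}.

\begin{lm}\label{quot}
The algebra $D_m$ is a quotient of $\mathcal A(\pi_m)$.
\end{lm}

\begin{proof}
Restriction to the invariant subspace $F_\Q$ is an algebra homomorphism. Its image is the span of a Zariski dense group of rational points of $G_F=SU(F,h)$. In the basis \eqref{type}, the group $G_F$ is the affine quadric $\alpha\bar\alpha-m\beta\bar\beta=1$ in the four-dimensional $\Q$-space $D_m$. This quadric lies in no hyperplane. Hence the image is $D_m$.
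\end{proof}

Now let $m=p$ run over the odd primes with $p\equiv2\pmod 3$. There are infinitely many of them. Since $-3$ is not a square modulo $p$, the algebra $D_p=(-3,p)$ is ramified at $p$. It is unramified at every odd prime other than $3$ and $p$. So the simple algebras $D_p$ are pairwise non-isomorphic.

A finite-dimensional algebra has only finitely many simple quotients. By Lemmas \ref{alg} and \ref{quot}, each commensurability class therefore contains $\pi_p$ for only finitely many of these primes. Hence the fibrations $\pi_p$ represent infinitely many classes. All of them are non-isotrivial, of genus $10$ and of relative irregularity $6$. This proves Theorem \ref{main2}.

\end{document}
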